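\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A direct convexity estimate for volume preserving flows]
{A direct convexity estimate for volume preserving flow by powers of
$k$-th mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constrained curvature flow, support function, mixed volume.}
\subjclass[2020]{53E10; 35K55; 52A39}

\begin{abstract}
We give a short proof of the theorem of Andrews and Wei that a closed strictly
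convex hypersurface, moving by any positive power of its $k$-th mean curvature
under a constraint on $V_{n+1}$ and $V_{n+1-k}$, converges smoothly to a round
sphere. The maximum principle, applied to the mean radius of curvature minus
twice the support function, gives a convexity estimate which is uniform in time
and needs no information about the limiting shape. This removes the need for
curvature measures, for stability in the Alexandrov--Fenchel inequalities, and
for a separate lower bound on the speed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed hypersurface $M_0=\partial\Omega_0$, parametrised by a smooth
embedding $X_0:M^n\to\RR^{n+1}$, which is strictly convex in the sense that its
principal curvatures $\kappa_1,\dots,\kappa_n$ are positive. Given
$k\in\{1,\dots,n\}$ and $\alpha>0$, we deform it through hypersurfaces
$M_t=X(M,t)=\partial\Omega_t$ according to
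\begin{equation}\label{flow}
 \frac{\partial X}{\partial t}=\bigl(\phi(t)-E_k^{\alpha/k}\bigr)\nu,
 \qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\nu$ is the outer unit normal, and $E_j$ is the $j$-th elementary
symmetric function of the $\kappa_i$, divided by $\binom nj$, with $E_0=1$.

The term $\phi(t)$ enforces a constraint on two mixed volumes. For a smooth
convex body $\Omega$ the mixed volumes and the corresponding radii are
\[
 V_{n+1}=(n+1)|\Omega|,\qquad
 V_{n-j}=\int_{\partial\Omega}E_j\,d\mu\quad(0\le j\le n),\qquad
 r_j=\Bigl(\frac{V_j}{\omega_n}\Bigr)^{1/j}\quad(j\ge1),
\]
where $\omega_n=|\Sn|=V_0$. One always has $r_j\ge r_{n+1}$. Let $G(a,b)$ be a
smooth positive function on $\{a\ge b>0\}$ whose partial derivatives $G_a,G_b$
are non-negative and never both zero. The quantity $G(r_{n+1-k},r_{n+1})$ stays
constant under \eqref{flow} when
\begin{equation}\label{phi}
 \phi(t)=\frac{\int_{M_t}(\lambda_1E_k+\lambda_2)E_k^{\alpha/k}\,d\mu}
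 {\int_{M_t}(\lambda_1E_k+\lambda_2)\,d\mu},\qquad
 \lambda_1=G_a\,r_{n+1}^{\,n},\quad \lambda_2=G_b\,r_{n+1-k}^{\,n-k},
\end{equation}
with $G_a,G_b$ evaluated at $(r_{n+1-k}(\Omega_t),r_{n+1}(\Omega_t))$.

Our purpose is to give a simple proof of the following result.

\begin{thm}[Andrews and Wei {\cite[Theorem 1.1]{AW}}]\label{main}
Let $k\in\{1,\dots,n\}$ and $\alpha>0$, and let $X_0$ and $G$ be as above. Then
\eqref{flow}--\eqref{phi} admits a smooth, strictly convex solution on
$[0,\infty)$. As $t\to\infty$, the hypersurfaces $M_t$ converge in $C^\infty$ to
a round sphere, whose radius $\bar r$ is the solution of
$G(\bar r,\bar r)=G(r_{n+1-k}(\Omega_0),r_{n+1}(\Omega_0))$.
\end{thm}

\begin{rem}
Taking $G=b$ gives the volume preserving flow, and taking $G=a$ gives the flow
with $V_{n+1-k}$ fixed. The limit is a single sphere: no translations or
subsequences are involved.
\end{rem}

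The study of such flows in higher dimensions began with Huisken's work on the
volume preserving mean curvature flow \cite{Hu}. Curvature pinching estimates
led to extensions by McCoy \cite{Mc04,Mc05} for speeds of degree one, and by
Cabezas-Rivas and Sinestrari \cite{CS} for $\alpha>1$ and pinched initial data.
Andrews \cite{An} and Sinestrari \cite{Si} used the monotonicity of an
isoperimetric ratio in place of pinching, and \cite{Si} covers $k=1$ and all
$\alpha>0$ with volume or area fixed. For general $k$, Bertini and Sinestrari
\cite{BS2} obtained long-time existence of the volume preserving flow, together
with smooth convergence when the speed is the scalar curvature.

The difficulty in general is that the bound on the radii of curvature first
obtained in \cite{AW,BS2} grows linearly in time, so the equation might
degenerate as $t\to\infty$. Andrews and Wei therefore identify the limit before
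they know it to be smooth. They show that two curvature measures of a Hausdorff
limit are proportional, and apply Schneider's characterisation of balls among
non-smooth convex bodies. A stability estimate for mixed volumes and a
reflection argument then give Hausdorff convergence of the whole flow. Closeness
to a sphere yields a lower speed bound, through barriers and an estimate of
Smoczyk, and only then does uniform convexity follow. The later anisotropic work
of Andrews, Lei, Wei and Xiong \cite{ALWX} follows the same order.

We prove uniform convexity first. Let $s$ be the support function and $\sigma$
the mean of the principal radii. The linear growth comes from a term $+\phi$ in
the evolution of $\sigma$. The same term occurs in the evolution of $s$, so in
the evolution of
\[
 \sigma-2s
\]
it appears as $-\phi$. At a maximum of this function, a positive lower bound for
$\phi$ keeps the speed away from zero \emph{at that point}, and this is enough
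to bound $\sigma$ (Proposition \ref{key}). The flow is then uniformly parabolic
for all time, and the only rigidity statement needed is the classical one for
smooth convex hypersurfaces with constant $E_k$.

The remaining steps can be shortened too. The reflection estimate of Chow and
Gulliver \cite{CG}, in its form for support functions, both confines the flow to
a fixed ball and turns subsequential convergence into convergence. We run Tso's
argument \cite{Ts} for the upper speed bound about the moving centroid, which
avoids inradius inequalities, barriers and a subdivision of the time axis. We
use no result of \cite{AW}. Beyond linear parabolic theory, we quote only the
standard facts in \S\ref{sec:prelim}.

Several ideas here have precedents. Reflection was applied to constrained flows
by McCoy \cite{Mc04} and in \cite{AW}. Lemma \ref{mono} and the bounds of
\S\ref{sec:upper} are known from \cite{AW,BS2} and are reproved here; we write
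the dissipation as in \cite{BS2}. Closest to Proposition \ref{key} is the lower
speed bound of Bertini and Sinestrari \cite{BS1} for functions of the mean
curvature, which also exploits the positive global term in the evolution of the
support function. Test functions combining the radii with the support function
are common. In \cite{ALWX} they give a time-dependent bound, and, for
$\alpha\ge k$, a uniform bound once Hausdorff convergence is known. What is new
here, to our knowledge, is that a uniform bound holds from the outset, for all
$k$ and $\alpha$.

Theorem \ref{main} is proved in \S\S\ref{sec:mono}--\ref{sec:conv}. In
\S\ref{sec:exp} we add a proof that the convergence is exponential.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed volumes}
Each $r_j$ is monotone under inclusion of convex bodies, and equals the radius
on a ball \cite{Sch}. If $M_t$ moves with outward normal velocity $\eta$, then
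\cite{Re}
\begin{equation}\label{var}
 \frac{d}{dt}V_{n+1-j}(\Omega_t)=(n+1-j)\int_{M_t}E_j\,\eta\,d\mu,
 \qquad 0\le j\le n.
\end{equation}
We also use Maclaurin's inequalities $E_1\ge E_2^{1/2}\ge\dots\ge E_n^{1/n}$ for
positive $\kappa_i$, and the Minkowski formulae \cite{Hs}
\[
 \int_ME_{j-1}\,d\mu=\int_M\langle X,\nu\rangle E_j\,d\mu,\qquad 1\le j\le n .
\]
They imply the following classical fact, whose usual proof we recall.

\begin{lem}\label{rigid}
A smooth closed strictly convex hypersurface $M$ with constant $E_k$ is a round
sphere.
\end{lem}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Scale and translate so that $E_k=1$ and
$h=\langle X,\nu\rangle>0$. Then $E_{k-1}\ge1$ and $E_1\ge1$, so
\[
 |M|\le\int_M E_{k-1}=\int_M h\le\int_M hE_1=|M| .
\]
Hence $E_1\equiv1$, and $\int_M h(E_1^2-E_2)=\int_M hE_1-\int_M E_1=0$. Since
$E_1^2-E_2$ is a positive multiple of $\sum_{i<j}(\kappa_i-\kappa_j)^2$, the
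hypersurface is totally umbilic.
\end{proof}

\subsection{The equation for the support function}
Let $g$, $\nabla$ and $\Delta$ be the metric, connection and Laplacian of $\Sn$.
A strictly convex hypersurface $\partial\Omega$ with support function
$s(z)=\max_{x\in\Omega}\langle x,z\rangle$ is parametrised by
$z\mapsto sz+\nabla s$. Its principal radii $1/\kappa_i$ are the eigenvalues of
$\tau_{ij}=\nabla_i\nabla_js+sg_{ij}$. For positive definite matrices put
\[
 F_*=(E_n/E_{n-k})^{1/k},\qquad \Psi=-F_*^{-\alpha},
\]
where the $E_j$ are evaluated at the eigenvalues. The function $F_*$ is
homogeneous of degree one, $F_*(I)=1$, and its derivative $\dot F_*^{ij}$ is
positive definite. It is concave, being the geometric mean of the concave
quotients $E_j/E_{j-1}$, $n-k<j\le n$ \cite{ML,Da}. Thus $\Psi$ is concave and
$\dot\Psi^{ij}$ is positive definite, for every $\alpha>0$.

Write $\psi=E_k(\kappa)^{\alpha/k}=-\Psi(\tau)$. The flow \eqref{flow} is
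equivalent to
\begin{equation}\label{scalar}
 \partial_ts=\phi(t)+\Psi(\tau)=\phi-\psi\qquad\text{on }\Sn .
\end{equation}
Indeed, one recovers $X$ from $s$ by solving an ordinary differential equation,
starting from the Gauss map of $X_0$:
\begin{equation}\label{recover}
 X=(sz+\nabla s)\circ\nu,\qquad \partial_t\nu=(\tau^{-1}\nabla\psi)\circ\nu .
\end{equation}
Equation \eqref{scalar} is parabolic while $\tau>0$. As usual for constrained
flows \cite{Hu,Mc05}, every smooth initial function with $\tau>0$ gives a unique
smooth solution for a short time. (The term $\phi$ is a smooth function of
$s\in C^2$, and so is of lower order in the $C^{2+\beta}$ theory of
\cite[Chapter 8]{Lu}.) From now on $[0,T)$ is the maximal interval on which
there is a smooth solution with $\tau>0$. By \eqref{phi},
\begin{equation}\label{avg}
 0<\min_{M_t}\psi\le\phi(t)\le\max_{M_t}\psi .
\end{equation}

\subsection{Evolution equations}
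Set
\[
 \LL=\partial_t-\dot\Psi^{ij}\nabla_i\nabla_j,\qquad
 \Theta=\dot\Psi^{ij}g_{ij},\qquad
 \sigma=\tfrac1n\tr\tau=s+\tfrac1n\Delta s .
\]

\begin{lem}[cf.\ {\cite[Lemma 10]{AMZ}}]\label{evol}
Along \eqref{scalar} we have $\Theta\ge\alpha\psi^{1+1/\alpha}$ and
\begin{align}
 \LL s&=\phi-(1+\alpha)\psi+\Theta s,\label{Ls}\\
 \LL\psi&=\Theta(\psi-\phi),\label{Lpsi}\\
 \LL\sigma&\le\phi+(\alpha-1)\psi-\Theta\sigma.\label{Lsigma}
\end{align}
\end{lem}

\begin{proof}
Concavity and homogeneity give
$1=F_*(I)\le F_*(\tau)+\dot F_*^{ij}(g_{ij}-\tau_{ij})=\dot F_*^{ij}g_{ij}$.
Hence $\Theta\ge\alpha F_*^{-\alpha-1}=\alpha\psi^{1+1/\alpha}$. Euler's relation
$\dot\Psi^{ij}\tau_{ij}=\alpha\psi$ gives \eqref{Ls}. Equation \eqref{Lpsi}
follows from $\partial_t\psi=-\dot\Psi^{ij}\partial_t\tau_{ij}$ and
$\partial_t\tau_{ij}=-\nabla_i\nabla_j\psi+(\phi-\psi)g_{ij}$. Finally, commuting
derivatives on $\Sn$ gives the Simons identity
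$\frac1n\Delta\tau_{ij}=\nabla_i\nabla_j\sigma+\tau_{ij}-\sigma g_{ij}$. Since
$\Psi$ is concave,
\[
 \partial_t\sigma-(\phi-\psi)=\tfrac1n\Delta\bigl(\Psi(\tau)\bigr)
 \le\tfrac1n\dot\Psi^{ij}\Delta\tau_{ij}
 =\dot\Psi^{ij}\nabla_i\nabla_j\sigma+\alpha\psi-\Theta\sigma. \qedhere
\]
\end{proof}

\subsection{Concave parabolic equations}
We use Krylov's interior estimate in the following form \cite{Kr,Wa}. Let
$Q_\delta=B_\delta\times(t_0-\delta^2,t_0]\subset\RR^n\times\RR$.

\begin{thm}\label{krylov}
Let $\mathcal F(N,y,t)$ be defined for symmetric matrices $N$ and
$(y,t)\in Q_\delta$, and be concave in $N$. Suppose that, for all $N$ and all
$N'\ge0$,
\begin{gather*}
 K^{-1}\tr N'\le\mathcal F(N+N',y,t)-\mathcal F(N,y,t)\le K\tr N',\\
 \|\mathcal F(N,\cdot,\cdot)\|_{C^{0,1}(Q_\delta)}\le K(1+|N|).
\end{gather*}
Then any smooth solution of $\partial_tU=\mathcal F(D^2U,y,t)$ in $Q_\delta$ with
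$|U|\le K$ satisfies $\|U\|_{C^{2+\beta,1+\beta/2}(Q_{\delta/2})}\le C$, where
$\beta\in(0,1)$ and $C$ depend only on $n,K,\delta$.
\end{thm}

\section{Monotone quantities}\label{sec:mono}

Put $I_j(t)=\int_{M_t}E_j(\phi-\psi)\,d\mu$. The definition \eqref{phi} says that
\begin{equation}\label{constraint}
 \lambda_1I_k+\lambda_2I_0=0 .
\end{equation}
By \eqref{var}, the left side equals
$\omega_nr_{n+1}^nr_{n+1-k}^{n-k}\frac d{dt}G(r_{n+1-k},r_{n+1})$, so the
constraint is indeed preserved. The function $r\mapsto G(r,r)$ is strictly
increasing, and $G(b,b)\le G(a,b)\le G(a,a)$. Therefore $\bar r$ is well defined,
and
\begin{equation}\label{between}
 r_{n+1}(\Omega_t)\le\bar r\le r_{n+1-k}(\Omega_t),\qquad 0\le t<T.
\end{equation}

\begin{lem}\label{mono}
We have $I_0\ge0\ge I_k$. Thus $V_{n+1}(\Omega_t)$ never decreases and
$V_{n+1-k}(\Omega_t)$ never increases.
\end{lem}

\begin{proof}
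Since $E_k=\psi^{k/\alpha}$,
\begin{equation}\label{diss}
 \DD:=\phi^{k/\alpha}I_0-I_k
 =\int_{M_t}\bigl(\phi^{k/\alpha}-\psi^{k/\alpha}\bigr)(\phi-\psi)\,d\mu\ge0 .
\end{equation}
Let $\lambda=\lambda_1\phi^{k/\alpha}+\lambda_2>0$. Then \eqref{constraint} gives
$\lambda I_0=\lambda_1\DD$ and $\lambda I_k=-\lambda_2\DD$.
\end{proof}

For $q\in\RR^{n+1}$ let $s_q=s-\langle q,z\rangle$ be the support function about
$q$, and let
\[
 \Lambda_q(t)=\sup_{z\ne z'}\frac{s_q(z,t)-s_q(z',t)}{|z-z'|}
\]
be its Lipschitz constant for the distance of $\RR^{n+1}$.

\begin{lem}[cf.\ Chow and Gulliver \cite{CG}]\label{reflect}
For each $q$ the function $\Lambda_q$ is non-increasing, and
\begin{equation}\label{osc}
 |s_q(\cdot,t)-\bar r|\le2\Lambda_q(t).
\end{equation}
\end{lem}

\begin{proof}
After a translation we may take $q=0$. Fix a time $t_0$ and a unit vector $e$,
write $z^*=z-2\langle z,e\rangle e$, and set
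\[
 \tilde s(z,t)=s(z^*,t)+2\Lambda_0(t_0)\langle z,e\rangle .
\]
This is the support function of a reflected and translated copy of $\Omega_t$,
so it solves \eqref{scalar} with the same $\phi(t)$. Hence $v=s-\tilde s$ solves
the linear parabolic equation
\[
 \partial_tv=A^{ij}(\nabla_i\nabla_jv+vg_{ij}),\qquad
 A^{ij}=\int_0^1\dot\Psi^{ij}\bigl(\theta\tau+(1-\theta)\tilde\tau\bigr)\,d\theta,
\]
whose coefficients are bounded on compact time intervals. On the hemisphere
$\langle z,e\rangle\ge0$ we have $|z-z^*|=2\langle z,e\rangle$, so $v\le0$ there
at time $t_0$. On its boundary $v=0$ at all times. By the maximum principle,
\[
 s(z,t)-s(z^*,t)\le\Lambda_0(t_0)|z-z^*|
 \qquad\text{for }\langle z,e\rangle\ge0,\ t\ge t_0 .
\]
Every pair $z\ne z'$ has this form, with $e=(z-z')/|z-z'|$. Thus
$\Lambda_0(t)\le\Lambda_0(t_0)$.

By \eqref{between}, $\Omega_t$ contains no ball of radius greater than $\bar r$,
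and lies in no ball of radius less than $\bar r$. So
$\min s\le\bar r\le\max s$ at each time. Since $\max s-\min s\le2\Lambda_0(t)$,
this proves \eqref{osc}.
\end{proof}

With $R=\bar r+2\Lambda_0(0)$, the two lemmas show that on $[0,T)$
\begin{equation}\label{C0}
 |s|\le R,\qquad \Omega_t\subset\overline{B_R(0)},\qquad
 |M_t|\le\omega_nR^n,\qquad |\Omega_t|\ge|\Omega_0| .
\end{equation}

\section{Bounds on $E_k$ and the global term}\label{sec:upper}

\begin{prop}\label{upper}
There is a constant $C_1$ such that $\psi\le C_1$ on $\Sn\times[0,T)$.
\end{prop}

\begin{proof}
Let $p(t)$ be the centroid of $\Omega_t$, and put
\[
 u(z,t)=s(z,t)-\langle p(t),z\rangle
 =\frac1{|\Omega_t|}\int_{\Omega_t}\bigl(s(z,t)-\langle x,z\rangle\bigr)\,dx .
\]
Define $c>0$ by $4c(2R)^n=|\Omega_0|/2$. The integrand is non-negative, and it is
less than $4c$ only in a slab of width $4c$. By \eqref{C0}, this slab contains at
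most half the volume of $\Omega_t$. Hence $2c\le u\le2R$. Also, by \eqref{avg}
and \eqref{C0},
\[
 |p'|=\frac1{|\Omega_t|}\Bigl|\int_{M_t}(X-p)(\phi-\psi)\,d\mu\Bigr|
 \le C_0\max_{M_t}\psi,\qquad C_0=\frac{2\omega_nR^{n+1}}{|\Omega_0|}.
\]
Since $\nabla_i\nabla_j\langle p,z\rangle=-\langle p,z\rangle g_{ij}$, equation
\eqref{Ls} gives
\[
 \LL u=\phi-(1+\alpha)\psi+\Theta u-\langle p',z\rangle .
\]

Fix $T'<T$, and let $m$ be the maximum of Tso's quotient $\psi/(u-c)$ on
$\Sn\times[0,T']$. Then $\psi\le2Rm$ on this set, so it suffices to bound $m$
independently of $T'$. If the maximum is attained at $t=0$, then
$m\le c^{-1}\max_{M_0}\psi$. Otherwise $\psi-m(u-c)$ attains its maximum value
$0$ at a point with $t>0$. At that point, by \eqref{Lpsi},
\[
 0\le\LL\bigl(\psi-m(u-c)\bigr)
 =-(\Theta+m)\phi+m\bigl((1+\alpha)\psi+\langle p',z\rangle-c\Theta\bigr).
\]
Since $\phi>0$ and $\psi\ge cm$ there, we obtain
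\[
 c\alpha(cm)^{1+1/\alpha}\le c\Theta\le(1+\alpha)\psi+|p'|\le2R(1+\alpha+C_0)\,m ,
\]
which bounds $m$.
\end{proof}

\begin{cor}\label{phibound}
There is a constant $\phi_->0$ such that $\phi_-\le\phi\le C_1$ on $[0,T)$.
\end{cor}

\begin{proof}
The upper bound follows from \eqref{avg}. Since $I_0\ge0$, we have
$\phi\ge\bar\psi$, where $\bar\psi$ is the mean of $\psi$ over $M_t$. By
\eqref{C0} and Maclaurin's inequality,
\[
 R^{-n}\le\frac{\omega_n}{|M_t|}=\frac1{|M_t|}\int_{M_t}E_n\,d\mu
 \le\frac1{|M_t|}\int_{M_t}\psi^{n/\alpha}\,d\mu .
\]
The right side is at most $\bar\psi^{\,n/\alpha}$ if $\alpha\ge n$, by Jensen's
inequality, and at most $C_1^{n/\alpha-1}\bar\psi$ if $\alpha<n$.
\end{proof}

\section{Uniform convexity and long-time existence}\label{sec:convex}

We come to the main estimate.

\begin{prop}\label{key}
Let $\gamma=1+3\alpha$ and $C_2=\frac\gamma\alpha(\gamma/\phi_-)^{1/\alpha}$. Then
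\[
 \sigma\le\max\Bigl\{\max_{\Sn}\sigma(\cdot,0),\,C_2\Bigr\}+6R
 \qquad\text{on }\Sn\times[0,T).
\]
\end{prop}

\begin{proof}
Subtracting twice \eqref{Ls} from \eqref{Lsigma} gives
\[
 \LL(\sigma-2s)\le\gamma\psi-\phi-\Theta(\sigma+2s).
\]
Fix $T'<T$ and take a point where $\sigma-2s$ attains its maximum over
$\Sn\times[0,T']$. If $t=0$ at this point, the claim on $[0,T']$ follows from
$|s|\le R$. Otherwise $\LL(\sigma-2s)\ge0$ there, so
\begin{equation}\label{atmax}
 \phi+\Theta(\sigma+2s)\le\gamma\psi .
\end{equation}
Suppose that $\sigma+2s>0$ at this point. Then both terms on the left of
\eqref{atmax} are positive, so each is at most $\gamma\psi$. The first gives
$\psi\ge\phi_-/\gamma$. The second, with $\Theta\ge\alpha\psi^{1+1/\alpha}$, gives
\[
 \sigma+2s\le\frac{\gamma\psi}{\Theta}\le\frac\gamma\alpha\,\psi^{-1/\alpha}\le C_2 .
\]
So $\sigma+2s\le C_2$ at the maximum point, whatever its sign. The maximum of
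$\sigma-2s$ is therefore at most $C_2+4R$, and $\sigma\le C_2+6R$ on
$\Sn\times[0,T']$.
\end{proof}

\begin{rem}
Only Lemma \ref{evol} and the bounds $|s|\le R$, $\phi\ge\phi_->0$ were used.
Given these two bounds, the estimate holds for any smooth symmetric $F_*$ which
is positive, elliptic, concave and homogeneous of degree one, with $F_*(I)=1$.
\end{rem}

The principal radii are positive with sum $n\sigma$. Proposition \ref{key}
therefore gives $\kappa_i\ge\varepsilon$ for a constant $\varepsilon>0$, and then
$\varepsilon^{k-1}\kappa_i\le\binom nkE_k\le\binom nkC_1^{k/\alpha}$ for each $i$.
Hence there is a constant $C_3$ with
\begin{equation}\label{C2}
 C_3^{-1}g\le\tau\le C_3\,g\qquad\text{on }\Sn\times[0,T).
\end{equation}

\begin{thm}\label{regular}
We have $T=\infty$, and $\sup_{t\ge0}\|s(\cdot,t)\|_{C^\ell(\Sn)}<\infty$ for
every $\ell$.
\end{thm}

\begin{proof}
This is a standard consequence of \eqref{C0} and \eqref{C2}. We give the details
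to show that a bound on $\phi$ is enough. Fix $\delta\in(0,1]$ with
$\delta^2<T$, let $t_0\in[\delta^2,T)$, and take any point of $\Sn$ as north
pole. For $(y,t)\in Q_\delta$ put
\[
 w=\sqrt{1+|y|^2},\qquad \Phi(t)=\int_{t_0}^t\phi,\qquad
 U(y,t)=w\Bigl(s\bigl(\tfrac{(y,1)}{w},t\bigr)-\Phi(t)\Bigr).
\]
In this chart $g^{-1}=w^2(I+y\otimes y)$ and $\tau=w^{-1}D^2U+\Phi g$. With
$P=(w(I+y\otimes y))^{1/2}$, equation \eqref{scalar} becomes
\[
 \partial_tU=w\,\Psi\bigl(P\,D^2U\,P+\Phi(t)I\bigr).
\]
By \eqref{C2}, the argument of $\Psi$ stays in the compact set
$\{C_3^{-1}I\le N\le C_3I\}$. Replace $\Psi$ by the infimum of its tangent affine
functions at points of this set. The new function agrees with $\Psi$ on the set,
and is concave and uniformly elliptic on all symmetric matrices. Since
$|\Phi|,|\Phi'|\le C_1$ and $|s|\le R$, Theorem \ref{krylov} applies with $K$
independent of $t_0$ and of the pole.

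Thus $\tau$, and with it $\dot\Psi^{ij}$, is uniformly H\"older continuous in
space and time. The term $\phi$ disappears when \eqref{scalar} is differentiated
in space. Interior Schauder estimates therefore bound all spatial derivatives of
$s$ on $[\delta^2,T)$, and they are bounded on $[0,\delta^2]$ by smoothness.

In particular $\partial_ts$ is bounded in every $C^\ell$. If $T$ were finite,
$s(\cdot,t)$ would converge smoothly as $t\to T$ to a function satisfying
\eqref{C2}, and the solution could be continued past $T$.
\end{proof}

\section{Smooth convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{main}]
The solution exists and is strictly convex for all time, by Theorem
\ref{regular} and \eqref{C2}. The functions $I_0$ and $I_k$ do not change sign,
and by \eqref{var} and \eqref{C0} they are derivatives of bounded functions. So
they are integrable on $[0,\infty)$. As $\phi\le C_1$, the function $\DD$ in
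\eqref{diss} is integrable too, and we can choose $t_i\to\infty$ with
$\DD(t_i)\to0$.

After passing to a subsequence, $\phi(t_i)\to\phi_\infty>0$, and $s(\cdot,t_i)$
converges in $C^\infty$. By \eqref{C2}, the limit is the support function of a
smooth strictly convex hypersurface $M_\infty$. On it
\[
 \int_{M_\infty}\bigl(\phi_\infty^{k/\alpha}-\psi^{k/\alpha}\bigr)
 (\phi_\infty-\psi)\,d\mu=0 ,
\]
so $E_k$ is constant. By Lemma \ref{rigid}, $M_\infty$ is a sphere. Let $q$ be
its centre.

The functions $s_q(\cdot,t_i)$ converge to a constant in $C^1$, so
$\Lambda_q(t_i)\to0$. By Lemma \ref{reflect}, $\Lambda_q(t)\to0$ as $t\to\infty$,
and $s_q(\cdot,t)\to\bar r$ uniformly. Interpolation with the bounds of Theorem
\ref{regular} gives convergence in every $C^\ell$. Hence the parametrisations
$sz+\nabla s$ of $M_t$ converge in $C^\infty$ to $z\mapsto q+\bar rz$.
\end{proof}

\section{Exponential convergence}\label{sec:exp}

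It is noted in \cite[\S7]{AW} that the embeddings themselves converge at an
exponential rate. For completeness we derive this from the spectral gap of the
linearised equation, in the usual way.

\begin{prop}
The maps $X(\cdot,t)$ converge exponentially in every $C^\ell$ to a smooth
embedding onto the limit sphere.
\end{prop}

\begin{proof}
Write $s=\rho(t)+\langle\xi(t),z\rangle+v$, where $v$ is orthogonal in $L^2(\Sn)$
to constants and linear functions. Then $\rho\to\bar r$, $v\to0$ in $C^\infty$,
and $\int|\nabla v|^2\ge2(n+1)\int v^2$. As in the proof of Lemma \ref{reflect},
\begin{equation}\label{lin}
 \rho^{-\alpha}-\psi=\Psi(\tau)-\Psi(\rho g)=A^{ij}(\nabla_i\nabla_jv+vg_{ij}),
\end{equation}
where now $A^{ij}\to c_0g^{ij}$ in $C^\infty$, with
$c_0=\frac\alpha n\bar r^{-\alpha-1}$. Using the orthogonality and integrating by
parts, we find for large $t$ that
\[
 \frac12\frac d{dt}\int v^2=\int v\,\partial_ts
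 =-c_0\int\bigl(|\nabla v|^2-nv^2\bigr)+o(1)\|v\|_{H^1}^2
 \le-\frac{c_0}2\int v^2 .
\]
By interpolation, $v$ decays exponentially in every $C^\ell$. By \eqref{lin} and
\eqref{avg}, so do $\psi-\rho^{-\alpha}$ and $\phi-\rho^{-\alpha}$, and hence so
do $\partial_ts$ and the vector field $\tau^{-1}\nabla\psi$. The flow of this
vector field therefore converges exponentially in every $C^\ell$ to a
diffeomorphism of $\Sn$. The claim follows from \eqref{recover}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Volume-preserving anisotropic mean curvature
flow}, Indiana Univ. Math. J. \textbf{50} (2001), 783--827.

\bibitem{ALWX} B. Andrews, Y. Lei, Y. Wei and C. Xiong, \emph{Anisotropic
curvature measures and volume preserving flows}, arXiv:2108.02049.

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex
hypersurfaces by curvature}, Calc. Var. Partial Differential Equations
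\textbf{47} (2013), 611--665.

\bibitem{AW} B. Andrews and Y. Wei, \emph{Volume preserving flow by powers of the
$k$-th mean curvature}, J. Differential Geom. \textbf{117} (2021), 193--222;
arXiv:1708.03982.

\bibitem{BS1} M. C. Bertini and C. Sinestrari, \emph{Volume preserving non
homogeneous mean curvature flow of convex hypersurfaces}, Ann. Mat. Pura Appl.
\textbf{197} (2018), 1295--1309; arXiv:1610.07436.

\bibitem{BS2} M. C. Bertini and C. Sinestrari, \emph{Volume preserving flow by
powers of symmetric polynomials in the principal curvatures}, Math. Z.
\textbf{289} (2018), 1219--1236; arXiv:1708.04573.

\bibitem{CS} E. Cabezas-Rivas and C. Sinestrari, \emph{Volume-preserving flow by
powers of the $m$th mean curvature}, Calc. Var. Partial Differential Equations
\textbf{38} (2010), 441--469.

\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and nonlinear
evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial
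Differential Equations \textbf{4} (1996), 249--264.

\bibitem{Da} C. Davis, \emph{All convex invariant functions of hermitian
matrices}, Arch. Math. \textbf{8} (1957), 276--278.

\bibitem{Hs} C.-C. Hsiung, \emph{Some integral formulas for closed
hypersurfaces}, Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{Hu} G. Huisken, \emph{The volume preserving mean curvature flow},
J. Reine Angew. Math. \textbf{382} (1987), 35--48.

\bibitem{Kr} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic
equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem{Lu} A. Lunardi, \emph{Analytic semigroups and optimal regularity in
parabolic problems}, Birkh\"auser, Basel, 1995.

\bibitem{ML} M. Marcus and L. Lopes, \emph{Inequalities for symmetric functions
and Hermitian matrices}, Canad. J. Math. \textbf{9} (1957), 305--312.

\bibitem{Mc04} J. A. McCoy, \emph{The mixed volume preserving mean curvature
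flow}, Math. Z. \textbf{246} (2004), 155--166.

\bibitem{Mc05} J. A. McCoy, \emph{Mixed volume preserving curvature flows},
Calc. Var. Partial Differential Equations \textbf{24} (2005), 131--154.

\bibitem{Re} R. C. Reilly, \emph{Variational properties of functions of the mean
curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8}
(1973), 465--477.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Si} C. Sinestrari, \emph{Convex hypersurfaces evolving by volume
preserving curvature flows}, Calc. Var. Partial Differential Equations
\textbf{54} (2015), 1985--1993.

\bibitem{Ts} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker
curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Wa} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic
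equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\end{thebibliography}
\end{document}
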